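\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\Gscr{\mathcal{G}}
\def\Lscr{\mathcal{L}}
\def\Oscr{\mathcal{O}}
\def\Tscr{\mathcal{T}}
\def\Xscr{\mathcal{X}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\s{\mathbb{S}}
\def\quot{/\!\!/}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\title{Hypertoric tilting bundles via convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\v{S}penko and Van den Bergh showed that a tilting bundle of Halpern-Leistner and Sam remains tilting on a hypertoric stack, and that its endomorphism ring there is a non-commutative crepant resolution, which is Koszul over the zero fibre.

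We give an elementary proof. Koszulity and finite global dimension are both read off from the cellular chain complex of a convex polytope. No duality theory is used, and the theorem of Halpern-Leistner and Sam is not assumed.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. Fix a faithful symplectic representation $W$ of a torus $T$, with moment map $\mu:W\to\mathfrak{t}^*$. A character $\chi\in X(T)$ is \emph{generic} if the quotient stack $W^{ss,\chi}/T$ of its semi-stable locus is Deligne--Mumford.

\medskip

Let $\chi$ and $\varepsilon$ be generic characters. Halpern-Leistner and Sam \cite{HLS} attach to $\varepsilon$ a finite set $\Lscr\subset X(T)$, recalled in \S\ref{sec:bundle}, and the bundle
\[
\Tscr=\bigoplus_{m\in\Lscr}\Oscr(m),\qquad \Oscr(m)=\Oscr\otimes_k m,
\]
on $W^{ss,\chi}/T$. For $\xi\in\mathfrak{t}^*$ let $\Tscr_\xi$ be its restriction to the \emph{hypertoric stack} $\Xscr_\xi=\mu^{-1}(\xi)^{ss,\chi}/T$. Write $\Lambda=\End(\Tscr)$ and $\Lambda_\xi=\End(\Tscr_\xi)$. We reprove the following theorem of \v{S}penko and Van den Bergh.

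\begin{theorem}[{\cite[Theorem 1.1]{SV21}}]\label{th:main}
Let $\xi\in\mathfrak{t}^*$ be arbitrary.
\begin{enumerate}
\item\label{m1} $\Tscr_\xi$ is a tilting bundle on $\Xscr_\xi$.
\item\label{m2} The components of $\mu-\xi$ form a regular sequence in $\Lambda$, and $\Lambda_\xi=\Lambda/(\mu-\xi)$.
\item\label{m3} The ring $k[\mu^{-1}(\xi)\quot T]$ is a normal Gorenstein domain, with $\Lambda_\xi$ as a non-commutative crepant resolution (NCCR).
\item\label{m4} The grading induced by dilation of $W$ makes $\Lambda_0$ a Koszul algebra.
\end{enumerate}
\end{theorem}

A tilting bundle with Koszul endomorphism ring on a smooth hypertoric variety was first obtained by McBreen and Webster \cite{MW}, through quantization in characteristic~$p$. The proof in \cite{SV21} deduces \eqref{m1} and \eqref{m2} from the main theorem of \cite{HLS}. For \eqref{m3} it reduces to a special class of representations, verifies Serre's criterion by a dimension count, and invokes general results on crepant resolutions by stacks. It then derives \eqref{m4} from \eqref{m3} by means of rigid dualizing complexes. Hikita \cite{Hik} obtains essentially the same bundle from $K$-theoretic canonical bases, and for Koszulity he appeals to Kaledin's duality argument \cite[\S5.5]{BM}.

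\medskip

Our main point is that one can resolve the graded simple $\Lambda_0$-modules directly. Each $m\in\Lscr$ determines a polytope, which is a slice of a cube. To a $j$-dimensional face we attach a complete intersection in $\mu^{-1}(0)$, cut out by $j$ quadrics and some linear forms. By convexity these fit into a resolution of the simple module at~$m$, with the $j$-dimensional faces in homological degree $j$. This shift by $j$ exactly compensates for the $j$ quadrics. We obtain \eqref{m4}, and with it the finite global dimension needed in~\eqref{m3}. The other assertions are short computations with monomials, valid for all $W$ at once. We use neither the smoothness nor the crepancy of $\Xscr_\xi$.

\begin{remark}\label{rem:facts}
Besides basic commutative and homological algebra, the proof relies on three textbook facts.
\begin{itemize}
\item[(a)] The semigroup ring of the lattice points in a pointed rational cone is Cohen--Macaulay. Its canonical module is spanned by the monomials in the relative interior of the cone \cite[Theorem 6.3.5]{BH}.
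\item[(b)] (Serre vanishing.) If $G$ is a commutative noetherian $\NN$-graded ring, then $H^*_{G_{>0}}(G)_q=0$ for $q\gg0$ \cite[Proposition 15.1.5]{BS}.
\item[(c)] The global dimension of an $\NN$-filtered ring is at most that of its associated graded ring \cite[Corollary 7.6.18]{MR}.
\end{itemize}
\end{remark}

\section{Acknowledgement}
Several ingredients are borrowed. The monomial basis and the polytopes of \S\ref{sec:bundle} occur in \cite{MW}, the latter as chambers of a periodic arrangement. Lemma \ref{lem:rescale} is the familiar rescaling trick of toric geometry (cf.\ \cite{BG,Mus}), and the Cohen--Macaulay property we draw from it goes back to Stanley \cite{Sta}. The proof of generation is a version, for tori, of the induction in \cite{SV17,HLS}. The passage from $W$ to $\mu^{-1}(\xi)$ by a Koszul complex is taken from \cite{SV21}.

The complex in Proposition \ref{prop:res} lifts the Brianchon--Gram relation (see \cite{She}) to modules, and it is exact by the classical argument with visible facets. Its closest precedents known to us are the resolutions by faces of chambers which Faber, Muller and Smith \cite{FMS} use for toric rings, and the standard modules of Braden, Licata, Proudfoot and Webster \cite[\S5]{BLPW}, which are analogues of the terms attached to vertices. Eberhardt and Mautner \cite{EM} have recently proved Koszulity for related algebras of affine arrangements; we have not compared their argument with ours.

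\section{The bundle $\Tscr$ and its polytopes}\label{sec:bundle}
A vector bundle on a stack is \emph{tilting} if it has no higher self-extensions and its right orthogonal in $D_{\mathrm{Qch}}$ is zero. An \emph{NCCR} of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\neq0$ finitely generated and reflexive, which has finite global dimension and is maximal Cohen--Macaulay (MCM) over $R$ \cite[Definition 4.1, Lemma 4.2]{VdB}.

\medskip

Put $S=k[W]$. We say that the elements of $S_m=\Gamma(W/T,\Oscr(m))\subset S$ have \emph{weight}~$m$, and we reserve the word \emph{degree} for the dilation grading. In suitable coordinates $S=k[x_1,y_1,\dots,x_n,y_n]$, where $x_i$ and $y_i$ have weights $\beta_i$ and $-\beta_i$, and
\[
\mu=\sum_i z_i\beta_i,\qquad z_i=x_iy_i.
\]
By faithfulness the map $\beta:\ZZ^n\to X(T)$, $a\mapsto\sum_i a_i\beta_i$, is onto. Let $N$ be its kernel and let $r=n-\dim T$ be the rank of $N$. For $a\in\ZZ^n$ put
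\[
w^a=\prod_{a_i>0}x_i^{a_i}\prod_{a_i<0}y_i^{-a_i}.
\]
These monomials form a basis of $S$ over $k[z]=k[z_1,\dots,z_n]$, and $w^aw^c=w^{a+c}$ whenever $a_ic_i\ge0$ for all $i$.

The components of $\mu$ are independent linear forms in the $z_i$. Hence $\mu-\xi$ is a regular sequence on each $S_m$, and $B=k[z]/(\mu-\xi)$ is a polynomial ring in $r$ variables. The ring $A=S/(\mu-\xi)$ is $\ZZ^n$-graded, and its part of weight $m$ is the free $B$-module
\begin{equation}\label{eq:basis}
A_m=\bigoplus_{\beta(a)=m}Bw^a.
\end{equation}
We put $R=S^T$ and $R_\xi=A^T=k[\mu^{-1}(\xi)\quot T]$. The modules $S_m$ and $A_m$ are finitely generated over $R$ and $R_\xi$ respectively.

\medskip

A generic character lies in no proper subspace $H\subset X(T)_\RR$ spanned by some of the $\beta_i$. Indeed, otherwise the point with $x_i=y_i=1$ for $\beta_i\in H$, and all other coordinates zero, would be semi-stable with infinite stabilizer.

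Let $\Sigma=\beta\bigl((-1,1)^n\bigr)$, an open zonotope in $X(T)_\RR$. By definition
\[
\Lscr=X(T)\cap\tfrac12\bigcup_{t>0}\bigl(\bar\Sigma\cap(t\varepsilon+\bar\Sigma)\bigr).
\]
Fix $\delta=t\varepsilon$ with $t>0$ sufficiently small. Then $\Lscr=X(T)\cap(\delta+\frac12\bar\Sigma)$. In other words, $m\in X(T)$ belongs to $\Lscr$ if and only if the polytope
\[
P_m=\bigl\{u\in[-\tfrac12,\tfrac12]^n\bigm|\beta(u)=\delta-m\bigr\}
\]
is non-empty. Moreover $\delta\notin\frac12X(T)+H$ for each $H$ as above, since modulo $H$ the group $\frac12X(T)$ is discrete and $\varepsilon$ is non-zero.

\begin{lemma}\label{lem:simple}
Let $u\in P_m$ and $D=\{i\mid |u_i|=\frac12\}$. Then the $\beta_i$ with $i\notin D$ span $X(T)_\RR$, and the smallest face of $P_m$ containing $u$ has dimension $r-|D|$. Furthermore $P_m$ meets the open cube $(-\frac12,\frac12)^n$, and $\Lscr\subset\Lscr-\Lscr\subset\Sigma$.
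\end{lemma}
\begin{proof}
If $H$ is the span in question then $\delta=m+\beta(u)\in\frac12X(T)+H$, so $H$ is the whole space. Equivalently, the projection $N_\RR\to\RR^D$ is onto. This gives the dimension of the face, and it allows us to move $u$ into the open cube. The difference of two points of the open cube lies in $(-1,1)^n$, whence $\Lscr-\Lscr\subset\Sigma$. Finally $0\in\Lscr$.
\end{proof}

\section{Proofs}
All the vanishing we need comes from one observation.

\begin{lemma}\label{lem:rescale}
Let $I\subset S$ be a monomial ideal, $\psi\in X(T)$ and $h\ge0$. If $H^h_I(S)_{q\psi}=0$ for $q\gg0$, then $H^h_I(S)_m=0$ for all $m\in X(T)\cap\Sigma$.
\end{lemma}
\begin{proof}
The \v{C}ech complex on monomial generators of $I$ is graded by exponent vectors $e\in\ZZ^{2n}$, and its $e$-component depends only on which entries of $e$ are negative. Let $e$ have weight $m\in\Sigma$. For small rational $t>0$ we have $t\psi-m\in\Sigma$, so $t\psi-m$ is the weight of a rational vector $\theta\in[0,1)^{2n}$. For $q$ large and divisible, $q(e+\theta)$ is integral, has weight $qt\psi$, and is negative in the same places as $e$. Hence $H^h_I(S)_e\cong H^h_I(S)_{q(e+\theta)}=0$.
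\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\eqref{m1} and \eqref{m2}]
Let $G=\bigoplus_{q\ge0}S_{q\chi}$. The unstable locus is defined by the monomial ideal $I=G_{>0}S$, and $H^*_I(S)_{q\chi}=H^*_{G_{>0}}(G)_q=0$ for $q\gg0$ by Remark \ref{rem:facts}(b). Lemma \ref{lem:rescale} therefore gives $R\Gamma(W^{ss,\chi}/T,\Oscr(m))=S_m$ for $m\in\Sigma$. The Koszul complex of $\mu-\xi$ resolves $\Oscr_{\Xscr_\xi}(m)$ by sums of copies of $\Oscr(m)$, and $\mu-\xi$ is regular on $S_m$. Thus $R\Gamma(\Xscr_\xi,\Oscr(m))=A_m$ for $m\in\Sigma$. Since $\Lscr-\Lscr\subset\Sigma$, we get $\Ext^{>0}(\Tscr_\xi,\Tscr_\xi)=0$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\bigoplus_{m,m'\in\Lscr}S_{m'-m},\qquad
\Lambda_\xi=\bigoplus_{m,m'\in\Lscr}A_{m'-m}.
\end{equation}
This proves \eqref{m2}.

Now let $\Gscr\in\Tscr_\xi^\perp$. As $\mu^{-1}(\xi)^{ss,\chi}$ is quasi-affine, $\Gscr$ vanishes once we know that $\RHom(\Oscr(m),\Gscr)=0$ for all $m\in X(T)$. Write $\delta-m=\beta(u)$, with $u\in\RR^n$ chosen so that the pair
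\[
\rho=\max_i|u_i|,\qquad \nu=\#\{i\mid |u_i|=\rho\}
\]
is lexicographically minimal. Only finitely many $m$ have $\rho$ below a given bound, so we may use induction on $(\rho,\nu)$. If $\rho\le\frac12$ then $m\in\Lscr$ and we are done.

Let $\rho>\frac12$. By minimality $\beta(u)$ lies on a facet of $\rho\bar\Sigma$. Let $\lambda$ be its outer normal and put $\sigma_i=\sgn\langle\lambda,\beta_i\rangle$. Then $u_i=\rho\sigma_i$ whenever $\sigma_i\ne0$. For $J\subset\{i\mid\sigma_i\neq0\}$ put $m_J=m+\sum_{i\in J}\sigma_i\beta_i$. Replacing $u_i$ by $(\rho-1)\sigma_i$ for $i\in J$ gives a preimage of $\delta-m_J$. Since $|\rho-1|<\rho$, the induction hypothesis applies to $m_J$ for $J\neq\emptyset$.

The hyperplane $\lambda^\perp$ is spanned by some of the $\beta_i$, so $\langle\lambda,\chi\rangle\ne0$. Consider the variables on whose weight $\lambda$ has the same sign as on $\chi$. Every monomial of weight $q\chi$ with $q>0$ involves one of them, so they have no common zero on $\Xscr_\xi$. Their Koszul complex is therefore exact. For either sign of $\langle\lambda,\chi\rangle$, a twist of this complex has as its summands the $\Oscr(m_J)$, one for each $J$, with $\Oscr(m)$ alone at one end. Hence $\RHom(\Oscr(m),\Gscr)=0$.
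\end{proof}

The same argument shows that $\Tscr$ is tilting on $W^{ss,\chi}/T$.

\begin{proof}[Proof of Theorem \ref{th:main}\eqref{m3}]
\emph{Depth.} By Remark \ref{rem:facts}(a), $R$ is Cohen--Macaulay. Since the product $z_1\cdots z_n$ of all variables is invariant, the canonical module is $z_1\cdots z_nR$, so $R$ is Gorenstein. Lemma \ref{lem:rescale}, with $I=R_{>0}S$, $\psi=0$ and $h<\dim R$, shows that $S_m$ is MCM for $m\in\Sigma$. Dividing by the regular sequence $\mu-\xi$, we find that $R_\xi$ is Gorenstein and that $\Lambda_\xi$ and $M=\bigoplus_{m\in\Lscr}A_m$ are MCM over it.

\smallskip

\emph{Normality.} Suppose that $c\in\ZZ^n$ and $\beta(c)\in\Sigma$. Write $\beta(c)=\beta(u)$ with $u\in(-1,1)^n$ rational. Clearing denominators in $c-u$ yields
\begin{equation}\label{eq:sign}
b\in N\quad\text{such that}\quad b_ic_i>0\ \text{ whenever }c_i\neq0.
\end{equation}
As $\Spec B$ is a translate of $N\otimes k$, it follows that $z_i\neq0$ in $B$ whenever $c_i\ne0$. Let $K$ be the fraction field of $B$. The $B$-algebra map
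\[
A\to K[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad x_i\mapsto x_i,\quad y_i\mapsto z_i/x_i,
\]
thus sends $w^c$ to a non-zero multiple of $x^c$. By \eqref{eq:basis}, $R_\xi$ is then a domain with localization $K\otimes_BR_\xi=K[N]$, and $A_m$ is torsion free of rank one for $m\in\Sigma$.

The normalization of $R_\xi$ lies in $K[N]$. It is $N$-graded, being stable under the torus $\Hom(N,k^*)$. Let $fw^a$ be a homogeneous element of it, with $f\in K$ and $a\in N$. Since $w^{ja}=(w^a)^j$ for $j\ge0$, a homogeneous integral equation for $fw^a$ over $R_\xi$ gives an integral equation for $f$ over $B$. So $f\in B$, and $R_\xi$ is normal. In particular the MCM module $M$ is reflexive.

\smallskip

\emph{Endomorphisms.} To see that $\Lambda_\xi=\End_{R_\xi}(M)$ we must show that the injection $A_{m'-m}\to\Hom_{R_\xi}(A_m,A_{m'})$ is onto for $m,m'\in\Lscr$. The target is $\ZZ^n$-graded, so consider a map $\phi$ which shifts the grading by $c$, where $\beta(c)=m'-m\in\Sigma$. Pick $a\in\ZZ^n$ with $\beta(a)=m$. After adding to $a$ a large multiple of the vector $b$ from \eqref{eq:sign}, we have $a_ic_i\ge0$ for all $i$. Then $\phi(w^a)=fw^{a+c}=fw^c\,w^a$ for some $f\in B$. As both modules are torsion free of rank one, $\phi$ is multiplication by $fw^c$.

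\smallskip

\emph{Global dimension.} Filter $\Lambda_\xi$ by degree. By \eqref{eq:basis} and \eqref{eq:Lambda} the associated graded ring is $\Lambda_0$. The degree zero part of $\Lambda_0$ is the semi-simple algebra $k^{\Lscr}$, so the global dimension of $\Lambda_0$ is the projective dimension of $k^\Lscr$. This is at most $2r$ by Proposition~\ref{prop:res} below, and we conclude by Remark \ref{rem:facts}(c).
\end{proof}

From now on $\xi=0$. For $m\in\Lscr$ let $\s_m$ be the corresponding one-dimensional summand of the $\Lambda_0$-module $k^\Lscr$. The next proof uses only \S\ref{sec:bundle} and the formula \eqref{eq:Lambda}.

\begin{proposition}\label{prop:res}
The module $\s_m$ has a graded projective resolution of length at most $2r$ whose $l$-th term is generated in degrees $\le l$.
\end{proposition}
\begin{proof}
For an $A$-module $C$ graded by weight and degree put $\Phi C=\bigoplus_{m'\in\Lscr}C_{m'-m}$. This is an exact functor to graded $\Lambda_0$-modules. If $C$ is free on one generator, of weight $\gamma$ with $m+\gamma\in\Lscr$, then $\Phi C$ is projective and generated in the same degree.

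Let $F$ be a non-empty face of $P=P_m$, possibly $P$ itself. Put
\[
V_F=\{x_i\mid u_i=\tfrac12\text{ on }F\}\cup\{y_i\mid u_i=-\tfrac12\text{ on }F\},\qquad
C_F=A/(z_1,\dots,z_n,V_F).
\]
A $k$-basis of $C_F$ is given by the $w^a$ which are divisible by no variable in $V_F$. For $F'\subset F$ there is a quotient map $C_F\to C_{F'}$. With the signs of the cellular chain complex of $P$, these maps form a $\ZZ^n$-graded complex
\[
C_\bullet:\qquad 0\to C_P\to\bigoplus_{\dim F=r-1}C_F\to\cdots\to\bigoplus_{\dim F=0}C_F\to0.
\]

\emph{Step 1: $\Phi C_\bullet$ is a resolution of $\s_m$.} The complex $\Phi C_\bullet$ is the sum of the $a$-components of $C_\bullet$ with $m+\beta(a)\in\Lscr$. Fix such an $a$, write $\sigma_i=\sgn a_i$, and let
\[
Q=\{u\in P\mid \sigma_iu_i=\tfrac12\text{ for some }i\}.
\]
This is a union of faces, and $w^a$ vanishes in $C_F$ precisely when $F\subset Q$. So the $a$-component is the cellular chain complex of the pair $(P,Q)$. If $a=0$ then $Q$ is empty and the only homology is $H_0=k$, which accounts for $\s_m$.

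Let $a\neq0$. By Lemma \ref{lem:simple}, $P_{m+\beta(a)}$ has a point in the open cube. Adding $a$ to it gives a point $v$ with
\[
\beta(v)=\delta-m,\qquad \sigma_iv_i>\tfrac12\ \text{ if }a_i\ne0,\qquad |v_i|<\tfrac12\ \text{ if }a_i=0.
\]
Thus $Q$ is the part of $P$ visible from $v$. Send $u\in P$ to the point where the segment from $v$ to $u$ enters $P$, that is, to
\[
v+\tau(u)(u-v),\qquad \tau(u)=\max_{a_i\neq0}\frac{\sigma_iv_i-\frac12}{\sigma_iv_i-\sigma_iu_i}\in(0,1].
\]
This is a continuous retraction of the convex set $P$ onto $Q$. Hence $Q$ is contractible and $H_*(P,Q;k)=0$.

\smallskip

\emph{Step 2: if $\dim F=j$, then $\Phi C_F$ has a projective resolution of length $r$ whose $p$-th term is generated in degrees $\le p+j$.} Take $u$ in the relative interior of $F$ and let $D$ be as in Lemma \ref{lem:simple}, so that $|V_F|=|D|=r-j$. By that lemma the $n-r$ components of $\mu$ and the $z_i$, $i\in D$, are linearly independent. Complete them by $\ell_1,\dots,\ell_j$ to a basis of $\sum_ikz_i$. The $n$ homogeneous elements $\mu,V_F,\ell_1,\dots,\ell_j$ generate the ideal $(V_F)+(x_iy_i\mid i\notin D)$ of $S$. This ideal has height $n$, so they form a regular sequence. Therefore the Koszul complex of $V_F,\ell_1,\dots,\ell_j$ over $A$ resolves~$C_F$.

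This complex has length $r$. Only $j$ of the equations are quadratic and the others are linear, so its $p$-th term is generated in degrees $\le p+j$. The $\ell_i$ have weight zero, so each generator has weight $\beta(a)$, where $w^a$ is the product of a subset of $V_F$. The vector $u-a$ is obtained from $u$ by changing the signs of some coordinates, so it lies in $P_{m+\beta(a)}$. Hence $m+\beta(a)\in\Lscr$, and $\Phi$ turns the Koszul complex into a projective resolution.

\smallskip

Taking iterated mapping cones along $\Phi C_\bullet$ now gives a projective resolution of~$\s_m$. Its $l$-th term is the sum, over all faces $F$, of the $(l-\dim F)$-th terms of the resolutions in Step 2. It is therefore generated in degrees $\le l$, and it is zero for $l>2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\eqref{m4}]
The $l$-th term of the minimal graded projective resolution of $\s_m$ is generated in degrees $\ge l$, because the differentials have entries of positive degree. It is also generated in degrees $\le l$, because the minimal resolution is a direct summand of the one in Proposition \ref{prop:res}. So every $\s_m$ has a linear resolution, which means that $\Lambda_0$ is Koszul.
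\end{proof}

\begin{thebibliography}{BLPW}

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. (2) \textbf{178} (2013), 835--919.

\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster, \emph{Gale duality and Koszul duality}, Adv. Math. \textbf{225} (2010), 2002--2049.

\bibitem[BS]{BS} M.~Brodmann and R.~Sharp, \emph{Local cohomology}, Cambridge University Press, 1998.

\bibitem[BG]{BG} W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[EM]{EM} J.~N.~Eberhardt and C.~Mautner, \emph{Koszul duality and determinant formulas for affine hyperplane arrangements}, arXiv:2611.13050.

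\bibitem[FMS]{FMS} E.~Faber, G.~Muller and K.~E.~Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274.

\bibitem[HLS]{HLS} D.~Halpern-Leistner and S.~V~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem[Hik]{Hik} T.~Hikita, \emph{Elliptic canonical bases for toric hyper-K\"ahler manifolds}, arXiv:2003.03573.

\bibitem[MW]{MW} M.~McBreen and B.~Webster, \emph{Homological mirror symmetry for hypertoric varieties I: Conic equivariant sheaves}, Geom. Topol. \textbf{28} (2024), 1005--1063.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, revised ed., American Mathematical Society, 2001.

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. (2) \textbf{54} (2002), 451--470.

\bibitem[She]{She} G.~C.~Shephard, \emph{An elementary proof of Gram's theorem for convex polytopes}, Canad. J. Math. \textbf{19} (1967), 1214--1217.

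\bibitem[\v{S}V1]{SV17} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[\v{S}V2]{SV21} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Tilting bundles on hypertoric varieties}, Int. Math. Res. Not. IMRN (2021), no.~2, 1034--1042; arXiv:1805.05285.

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982), 175--193.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004, pp.~749--770.

\end{thebibliography}
\end{document}
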